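# A Short Proof of the Second-Moment Limit for Stratonovich Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Chen recently proved that the Stratonovich hyperbolic Anderson model, with noise fractional in time and homogeneous in space, satisfies
$$\lim_{T\to\infty}T^{-\kappa}\log \mathbb E u^2(T,x)=C_2,$$
where $C_2$ is an explicit variational constant. His argument occupies ten chapters of a book. We prove the same theorem, under the same hypotheses, in a few pages that include the construction of the solution. The noise enters through one seminorm, bounded by a direct Fourier computation. The lower bound comes from polynomial interpolation in the amplitude of the noise. The upper bound comes from an energy estimate, Gaussian isoperimetry, and projection onto a convex cone.

## 1. Introduction

The second moment of a wave in a Gaussian potential with long memory grows faster than exponentially. How long must an argument be that finds the exact rate? Le Chen [6] found the rate, and named a much shorter proof as a further aim. This paper gives such a proof. It uses no result of [6], and its only external inputs are five classical theorems, stated in Section 1.4.

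### 1.1 Model and standing assumptions

The equation is
$$\partial_t^2u=\Delta u+\dot Wu\quad\text{on }\mathbb R_+\times\mathbb R^d,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,$$
where $\dot W$ is centered Gaussian with covariance $|t-s|^{-a}\,\Gamma(x-y)$. Our $a$ is the $\alpha_0$ of [6].

**Hypothesis 1.1 (Homogeneous covariance).** We take $d\in\{1,2,3\}$ and $0<a<1$. The measures $\Gamma$ and $\mu$ on $\mathbb R^d$ are nonnegative, even, tempered and Radon, and $\Gamma=\int e^{i\xi\cdot x}\mu(d\xi)$ as distributions. Moreover, $\Gamma(cA)=c^{d-\alpha}\Gamma(A)$ for $c>0$ and Borel $A$, where $0<\alpha<d$ or $\alpha=d=1$, and
$$\alpha+a<2.$$

Let $G_t$ be the wave kernel. It is a nonnegative measure of mass $t$, supported in the closed ball of radius $t$. For a continuous complex function $V$, put
$$u_0[V]=1,\qquad u_{n+1}[V](t,\cdot)=\int_0^tG_{t-s}*\big(V_s\,u_n[V](s,\cdot)\big)\,ds,\qquad u[V]=\sum_{n\ge0}u_n[V].$$
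The series converges locally uniformly, since $|u_n[V](t,x)|\le t^{2n}\sup|V|^n/(2n)!$, with the supremum taken over the backward cone.

We use the regularization of [6, 7]. For $\rho=(\rho_0,\rho_1)\in(0,\infty)^2$, the $W_\rho$ are continuous, jointly Gaussian, centered fields with
$$\mathbb E\,W_\rho(t,x)W_{\rho'}(s,y)=k_{\rho_0\vee\rho_0'}(t-s)\,(p_{\rho_1+\rho_1'}*\Gamma)(x-y),\qquad k_{\rho_0}(t)=\frac1{\Gamma_E(a)}\int_0^{1/\rho_0}e^{-z|t|}z^{a-1}dz. \tag{1.1}$$
Here $p_t$ is the Gaussian density of variance $t$, and $\Gamma_E$ is Euler's function. The Stratonovich solution is
$$u(t,x)=\sum_{n\ge0}X_n(t,x),\qquad X_n(t,x)=\lim_{\rho\to0}u_n[W_\rho](t,x)\ \text{ in }L^2(\Omega).$$
Proposition 3.3 shows that these limits and their sum exist.

### 1.2 What is known

Xia Chen and Hu [8] obtained exact moment asymptotics for time-independent noise. Xia Chen [7] constructed the solution for the present noise, studied its mean, and conjectured the growth of its higher moments. Theorem 1.2 below is due to Le Chen [6, Theorems 1.5.2 and 11.2.6]. We know of no other proof.

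Balan, Le Chen and Wang [1] treat the Skorohod equation with Riesz covariance in dimension one. They combine Gaussian isoperimetry with a growth theorem for deterministic waves from a companion paper. Our Lemmas 2.2 and 5.1 are deterministic statements of that kind, and we claim no priority for them. Chapouto, Li and Oh [5] solve wave equations with multiplicative noise on the torus pathwise. They use the Klein–Gordon interaction representation, Young and rough integration, and random tensor estimates.

### 1.3 Main result

Let $\mathcal C_{\rm pos}$ be the set of nonzero nonnegative $\Psi\in C_c^\infty((0,1)\times\mathbb R^d)$. For such $\Psi$, define
$$h_{\Psi,s}=\int_0^1|s-t|^{-a}\,\Gamma*\Psi_t\,dt,\qquad v_\Psi=\int_0^1\!\!\int\Psi_s\,h_{\Psi,s}\,dx\,ds,$$
$$\mathcal R_\Psi(s)=\sup_{f\in H^1(\mathbb R^d;\mathbb R),\ \|f\|_2=1}\Big\{\int h_{\Psi,s}f^2-\|\nabla f\|_2^2\Big\},\qquad I_\Psi=\int_0^1\sqrt{\mathcal R_\Psi(s)}\,ds.$$

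**Theorem 1.2 (Second-moment limit).** *Assume Hypothesis 1.1, and let $\kappa=(4-\alpha-a)/(3-\alpha)$. For each $x\in\mathbb R^d$,*
$$\lim_{T\to\infty}T^{-\kappa}\log\mathbb E u^2(T,x)=C_2:=\sup_{\Psi\in\mathcal C_{\rm pos}}\Big\{2I_\Psi-\frac{v_\Psi}2\Big\}.$$
*The constant is positive and finite when $\Gamma\ne0$. When $\Gamma=0$, we have $u=1$ and $C_2=0$.*

The last sentence is immediate from the definitions. We assume $\Gamma\neq0$ from now on.

### 1.4 Strategy of the proof

After rescaling, we must follow a weak noise over a long time $L$. The noise is split into a typical part, which is small in a seminorm $[\,\cdot\,]$, and a Cameron–Martin part, which varies slowly.

Several ideas come from [6]:

- the rescaling, the dilation of controls, and the space $H^{1/2}\times H^{-1/2}$;
- the Hölder regularity of the noise in the interaction representation, and its proof through the Khintchine inequality;
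- the passage from a point to a spatial average;
- the use of a Gaussian shift for the lower bound and of isoperimetry for the upper bound.

Four changes make the proof short.

**One Fourier estimate.** We bound the seminorm on dyadic frequency blocks, where a Hilbert–Schmidt norm is available (Proposition 3.2). The bound is uniform in the regularization, so we work only with continuous potentials. It also constructs the solution. This replaces the pairing estimates, the independent upper bound, and the limiting operator paths of [6, Chapters 2–5]. Estimates of this kind are familiar from random tensor theory [10, 14].

**An energy with the sharp rate.** The norm defined by $2\omega^2-\Delta-h$ grows at rate at most $\omega$ (Lemma 2.2). Its error term is linear in the variation of $h$, so there is no division into good and bad time blocks.

**Interpolation in the amplitude.** For the lower bound we do not follow the unstable direction through the noise. The solution is entire in the amplitude of the typical part, and Lagrange interpolation transfers its size from amplitude zero to an amplitude near one (Lemma 5.2). This replaces the invariant cones of [6, Chapters 6–7]. It is in the spirit of Herman's subharmonicity method [12].

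**Projection onto a cone.** Signed controls reduce to nonnegative ones by Moreau's decomposition [17] (Lemma 6.1). This replaces the Gram optimization of [6, Sections 11.1–11.2].

We import the following theorems.

**(A) Löwner–Heinz** [11]. If $0\le A\le B$ as forms of self-adjoint operators, then $A^{1/2}\le B^{1/2}$. If also $A\ge c>0$, then $B^{-1/2}\le A^{-1/2}$.

**(B) Noncommutative Khintchine** [16], [19, Theorem 3.2]. A centered Gaussian Hermitian matrix $H$ satisfies $\mathbb E\operatorname{Tr}H^q\le q^{q/2}\operatorname{Tr}(\mathbb EH^2)^{q/2}$ for even $q\ge2$.

In (C) and (D), $Y$ is a centered Gaussian element of $C(K)$, with $K$ a compact metric space, and $Z$ ranges over its first chaos.

**(C) Cameron–Martin** [13, Theorem 14.1]. With $h=\mathbb E[ZY]$, every measurable $F\ge0$ satisfies
$$\mathbb EF(Y)=\mathbb E\big[F(Y+h)\,e^{-Z-\mathbb EZ^2/2}\big].$$

**(D) Gaussian isoperimetry** [2, 15]. Let $\mathcal U_r=\{\mathbb E[ZY]:\mathbb EZ^2\le r^2\}$. If $\mathcal A$ is closed and $\mathbb P(Y\in\mathcal A)\ge\frac12$, then $\mathbb P(Y\notin\mathcal A+\mathcal U_r)\le e^{-r^2/2}$ for all $r\ge0$.

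**(E) Ground states** [18, Theorems 10.2 and 10.13]. Let $V$ be real, continuous and compactly supported. If the top of the spectrum of $\Delta+V$ is positive, then it is an isolated simple eigenvalue with an a.e. positive eigenfunction.

Throughout, $C$ denotes constants that depend only on the model and on the choices fixed at the start of Section 2. Other dependence is indicated.

## 2. Two bounds for the wave evolution

How fast can a wave grow in a given potential? Lemma 2.1 gives a crude answer that tolerates rough potentials. Lemma 2.2 gives a sharp answer for slowly varying ones.

Since $\alpha+a<2$ and $a<1$, we can fix exponents with
$$\max(\alpha-1,0)<c<1-a,\qquad \tfrac12<\theta<\theta_0:=1-\tfrac{a+c}2. \tag{2.1}$$
Fix also $\chi_0\in C_c^\infty(\mathbb R^d;[0,1])$, equal to one on the unit ball $B_1$. For a horizon $L>0$, put $\chi(x)=\chi_0(x/(L+2))$.

Write $\Lambda=(1-\Delta)^{1/2}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $E=H^{1/2}\times H^{-1/2}$. A *potential* is a bounded complex function on $[0,L]\times\mathbb R^d$ such that $t\mapsto V_t$ is continuous in the supremum norm. Let $P_V(t,s)$ be the propagator on $E$ of $\partial_t^2u=\Delta u+Vu$. It is given by a norm-convergent Duhamel series, so $z\mapsto P_{V+zV'}(t,s)$ is entire.

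On the backward cone of $\{L\}\times B_1$, both $\chi$ and the free wave with data $(\chi,0)$ equal one. Hence, for continuous $V$, the function $u[V](L,\cdot)$ agrees on $B_1$ with the displacement of $P_{\chi V}(L,0)(\chi,0)$. In particular,
$$\|u[V](L,\cdot)\|_{L^2(B_1)}\le C(L+2)^{d/2}\,\|P_{\chi V}(L,0)\|, \tag{2.2}$$
and the same inequality holds for the difference of two solutions and their two propagators.

For a bounded function $V$ of $x$, let $\|V\|_*$ be its norm as a multiplier from $H^1$ to $L^2$. Then $\|\chi V\|_*\le\|V\|_*\le\|V\|_\infty$. Since $|V|^2\le\|V\|_*^2\Lambda^2$, (A) gives
$$|V|\le\|V\|_*\Lambda,\qquad \|\Lambda^{-1/2}V\Lambda^{-1/2}\|\le\|V\|_*. \tag{2.3}$$

Let $S(t)=P_{-1}(t,0)$ be the Klein–Gordon group, which is unitary on $E$. Let $\mathcal B(V)(f_1,f_2)=(0,Vf_1)$. For a potential $V$, define
$$D_V(s,t)=\int_s^tS(-r)\mathcal B(V_r)S(r)\,dr,\qquad [V]=\sup_{\substack{0\le s<t\le L\\ t-s\le1}}\frac{\|D_V(s,t)\|}{(t-s)^\theta}.$$
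This is a seminorm, and $[V]\le\|V\|_\infty$.

**Lemma 2.1 (Crude bound).** *Let $h,V,V'$ be potentials with $[V']\le1$, and put*
$$w=w(s,t)=\int_s^t\big(1+[V]^{1/\theta}+\|h_r\|_*\big)\,dr.$$
*Then*
$$\|P_{h+V}(t,s)\|\le2e^{Cw},\qquad \|P_{h+V+V'}(t,s)-P_{h+V}(t,s)\|\le4[V']\,e^{Cw}. \tag{2.4}$$

*Proof.* We use Davie's induction [9]. As in [4], the part $h$ is measured by its total variation.

*Step 1. We bound the propagator.* Put $U(t,s)=S(-t)P_{h+V}(t,s)S(s)$ and $D=D_{1+h+V}$. If $w\le1$, then $t-s\le1$, and (2.3) gives
$$\|D(s,t)\|\le w+[V](t-s)^\theta\le2w^\theta.$$
The remainder $R(s,t)=U(t,s)-I-D(s,t)$ satisfies
$$R(s,t)=R(s,r)+R(r,t)+(U(t,r)-I)(U(r,s)-I),\qquad s<r<t.$$

Set $K=9/(1-2^{1-2\theta})$ and $w_0=K^{-1/\theta}$. We claim that $\|R(s,t)\|\le Kw^{2\theta}$ whenever $w\le w_0$. This holds for all sufficiently small $w$, because the Duhamel series gives $\|R(s,t)\|\le C_{h,V}(t-s)^2$ and $\theta<1$.

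Now let $w\le w_0$, and choose $r$ so that $w(s,r)=w(r,t)=w/2$. If the claim holds on both halves, then $\|U-I\|\le3(w/2)^\theta$ on each of them. Therefore,
$$\|R(s,t)\|\le(2K+9)(w/2)^{2\theta}\le Kw^{2\theta}.$$
The claim follows by induction. Thus $\|U(t,s)\|\le2$ when $w\le w_0$. A general interval splits into at most $1+w/w_0$ such pieces, which gives the first bound.

*Step 2. We bound the difference.* By Step 1, the entire function $z\mapsto P_{h+V+zV'}(t,s)$ is bounded by $2e^{Cw}$ on the disc $|z|\le1/[V']$, with a larger $C$. The Schwarz lemma at $z=1$ gives the second bound. ∎

For bounded real $V$, put
$$\lambda(V)=\sup\Big\{\Big(\int Vf^2-\|\nabla f\|_2^2\Big)_+^{1/2}:\ f\in C_c^\infty(\mathbb R^d;\mathbb R),\ \|f\|_2=1\Big\}.$$
Then $-\Delta-V\ge-\lambda(V)^2$. With $K=1+\|V\|_*$, (2.3) gives $|V|\le\frac12\Lambda^2+\frac12K^2$. Hence
$$\tfrac12\Lambda^2-\tfrac32K^2\le-\Delta-V\le\tfrac32\Lambda^2+\tfrac12K^2,\qquad \lambda(V)\le K. \tag{2.5}$$

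**Lemma 2.2 (Energy with a frozen potential).** *Let $h$ be a real potential, $s\in J=[t_0,t_1]$, $0<\epsilon<1$ and $K=1+\|h_s\|_*$. Then*
$$\log\|P_h(t_1,t_0)\|\le|J|\big(\lambda(h_s)+\epsilon K\big)+\log\frac{4K}\epsilon+\frac2\epsilon\int_J\|h_t-h_s\|_*\,dt.$$

*Proof.* We change to a norm adapted to $h_s$ and apply Gronwall's inequality.

*Step 1. We compare the norms.* Put $\omega=\lambda(h_s)+\epsilon K\le2K$ and $A=2\omega^2-\Delta-h_s$. Then $A\ge\omega^2\ge\epsilon^2K^2$. By (2.5),
$$\tfrac12\Lambda^2\le A+\tfrac32K^2\le\tfrac52\epsilon^{-2}A,\qquad A\le10K^2\Lambda^2.$$
So (A) gives $(\epsilon/3)\Lambda\le A^{1/2}\le4K\Lambda$, with the reverse inequalities for the inverses. Therefore, the $L^2\times L^2$ norm of $y=(A^{1/4}u,A^{-1/4}\partial_tu)$ equals the $E$ norm of $(u,\partial_tu)$ up to a factor $(4K/\epsilon)^{1/2}$ in each direction.

*Step 2. We estimate the growth of $y$.* The equation reads $\partial_t^2u+Au=(2\omega^2+h_t-h_s)u$, that is,
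$$y'=\begin{pmatrix}0&A^{1/2}\\-A^{1/2}&0\end{pmatrix}y+\begin{pmatrix}0\\M_ty_1\end{pmatrix},\qquad M_t=A^{-1/4}(2\omega^2+h_t-h_s)A^{-1/4}.$$
By Step 1 and (2.3), $\|M_t\|\le2\omega+(3/\epsilon)\|h_t-h_s\|_*$. The first matrix generates a unitary group. Conjugating by that group gives
$$\frac d{dt}\|y\|^2=2\operatorname{Re}\langle M_ty_1,y_2\rangle\le\|M_t\|\,\|y\|^2.$$
Integrate over $J$ and change the norm at both ends. ∎

## 3. Gaussian estimates and construction of the solution

How large is the seminorm of the noise? We show that it is bounded uniformly in the regularization and grows more slowly than any power of $L$. The solution is then obtained from Lemma 2.1.

The noise has spectral measure $\nu(d\tau,d\xi)=c_a|\tau|^{a-1}d\tau\,\mu(d\xi)$, where $c_a|\tau|^{a-1}$ is the spectral density of $|t|^{-a}$. Call a real, continuous, stationary, centered Gaussian field *dominated* if its spectral measure is $\sigma\nu$ with $0\le\sigma\le1$. We call $\sigma$ its density.

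The spectral density of $k_{\rho_0}$ is
$$\hat k_{\rho_0}(\tau)=\frac1{\pi\Gamma_E(a)}\int_0^{1/\rho_0}\frac{z^a\,dz}{z^2+\tau^2},$$
and it increases to $c_a|\tau|^{a-1}$ as $\rho_0\downarrow0$. So $W_\rho$ is dominated, and its density $\sigma_\rho$ tends to one a.e. For $\rho_0'\le\rho_0$, (1.1) shows that $W_\rho-W_{\rho'}$ has spectral measure
$$\Big[\hat k_{\rho_0}\big(e^{-\rho_1|\xi|^2/2}-e^{-\rho_1'|\xi|^2/2}\big)^2+(\hat k_{\rho_0'}-\hat k_{\rho_0})e^{-\rho_1'|\xi|^2}\Big]d\tau\,\mu(d\xi).$$
Thus this difference is dominated too, and its density tends to zero a.e. as $\rho,\rho'\to0$.

**Lemma 3.1 (Translated spectral integrals).** *For $\beta>\alpha$, we have $\sup_y\int\langle\xi-y\rangle^{-\beta}\mu(d\xi)<\infty$.*

*Proof.* As in [6, Proposition 4.1.1], positivity and homogeneity of $\Gamma$ give
$$\int e^{-t|\xi-y|^2/2}\mu(d\xi)=\int p_t(x)e^{-iy\cdot x}\,\Gamma(dx)\le\int p_t\,d\Gamma=Ct^{-\alpha/2}.$$
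Multiply by $t^{\beta/2-1}e^{-t/2}$ and integrate over $t>0$. ∎

**Proposition 3.2 (Seminorm of the noise).** *There is $q_0$ such that, for every $L>0$, every dominated $Y$ and every even $q\ge q_0$,*
$$\big\|[\chi Y]\big\|_{L^q(\Omega)}\le C\sqrt q\,(L+2)^{(d+1)/q}.$$
*If dominated fields $Y_j$ have densities tending to zero a.e., then $[\chi Y_j]\to0$ in each $L^q(\Omega)$, for fixed $L$.*

*Proof.* We estimate one time interval and one pair of frequency shells, and then sum.

*Step 1. We reduce to second moments.* Let $X$ be a centered Gaussian Hilbert–Schmidt operator, and put
$$\varsigma^2=\sup_{\|f\|=1}\max\big(\mathbb E\|Xf\|^2,\mathbb E\|X^*f\|^2\big).$$
Apply (B) to $H=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$, first for finite-dimensional compressions of $X$. Since $\|\mathbb EH^2\|\le\varsigma^2$, Fatou's lemma gives
$$\mathbb E\|X\|^q\le q^{q/2}\,\varsigma^{q-2}\,\mathbb E\|X\|_{\rm HS}^2. \tag{3.1}$$

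In the coordinates $(\Lambda^{1/2}u,\Lambda^{-1/2}\partial_tu)$, the entries of $S(r)$ are $\cos r\Lambda$ and $\pm\sin r\Lambda$. For $M,N\in\{1,2,4,\dots\}$, let $\Pi_N$ be the Fourier projection onto $N\le\langle\eta\rangle<2N$. Let $I\subset[0,L]$ be an interval with $|I|\le1$. Then $\|D_{\chi Y}(I)\|$ is at most a constant times the sum, over $M$, $N$ and the four choices of signs, of the norms of
$$X=\Pi_M\int_Ie^{\pm ir\Lambda}\Lambda^{-1/2}\chi Y_r\,\Lambda^{-1/2}e^{\pm ir\Lambda}\,dr\;\Pi_N.$$
The adjoint $X^*$ has the same form, with $M$ and $N$ exchanged.

Write $\chi(x)=\int\tilde\chi(k)e^{ik\cdot x}dk$. Then $\|\tilde\chi\|_1=C$ and $\|\tilde\chi\|_2^2=C(L+2)^d$. If $Y$ is replaced by $e^{i(\tau r+\xi\cdot x)}$, the Fourier kernel of $X$ on the two shells becomes
$$(\langle\zeta\rangle\langle\eta\rangle)^{-1/2}\,e_I(\tau+b)\,\tilde\chi(\zeta-\eta-\xi),\qquad e_I(\tau)=\int_Ie^{i\tau r}dr,\quad b=\pm\langle\zeta\rangle\pm\langle\eta\rangle. \tag{3.2}$$
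Second moments of linear functionals of $X$ are obtained by evaluating the functional on (3.2), squaring its modulus, and integrating against $\sigma\nu\le\nu$.

*Step 2. We integrate in $\tau$.* We have $|e_I(\tau)|\le C|I|\langle|I|\tau\rangle^{-1}$. Splitting at $|\tau|=|y|/2$ shows that
$$\int\langle\tau+y\rangle^{-2}|\tau|^{a-1}d\tau\le C\langle y\rangle^{a-1}.$$
Since $c<1-a$ and $|I|\le1$, it follows that
$$\int|e_I(\tau+b)|^2|\tau|^{a-1}d\tau\le C|I|^{2-a}\langle|I|b\rangle^{a-1}\le C|I|^{2\theta_0}\langle b\rangle^{-c}.$$

Also $\langle\zeta\rangle\le\langle\eta\rangle+|b|\le2\langle\eta\rangle\langle b\rangle$. By (2.1), we can fix $\gamma>0$ with $\gamma\le1-c$ and $\beta:=1+c-\gamma>\alpha$. On the two shells,
$$\Theta(\zeta,\eta):=\frac{c_a\int|e_I(\tau+b)|^2|\tau|^{a-1}d\tau}{\langle\zeta\rangle\langle\eta\rangle}\le\frac{C|I|^{2\theta_0}}{\langle\zeta\rangle^{1+c}\langle\eta\rangle^{1-c}}\le C|I|^{2\theta_0}(MN)^{-\gamma}\langle\zeta\rangle^{-\beta}.$$
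Set $\Theta=0$ off the shells. For $F\ge0$, substitute $\zeta=\eta+\xi+k$ and use Lemma 3.1. This gives, for every $\eta$,
$$\iint\Theta(\zeta,\eta)F(\zeta-\eta-\xi)\,\mu(d\xi)\,d\zeta\le C|I|^{2\theta_0}(MN)^{-\gamma}\|F\|_1. \tag{3.3}$$

*Step 3. We bound the second moments.* Cauchy–Schwarz in $\eta$, with weight $|\tilde\chi(\zeta-\eta-\xi)|$, gives
$$\mathbb E\|Xf\|^2\le\|\tilde\chi\|_1\int|\hat f(\eta)|^2\iint\Theta(\zeta,\eta)\,|\tilde\chi(\zeta-\eta-\xi)|\,\mu(d\xi)\,d\zeta\,d\eta.$$
The same holds for $X^*$. So (3.3) with $F=|\tilde\chi|$ gives $\varsigma^2\le C|I|^{2\theta_0}(MN)^{-\gamma}$. Next take $F=|\tilde\chi|^2$ in (3.3) and integrate over $\langle\eta\rangle<2N$:
$$\mathbb E\|X\|_{\rm HS}^2\le C|I|^{2\theta_0}(MN)^{-\gamma}N^d(L+2)^d.$$
By (3.1),
$$\|X\|_{L^q(\Omega)}\le C\sqrt q\,|I|^{\theta_0}(MN)^{-\gamma/2}\big(N(L+2)\big)^{d/q}. \tag{3.4}$$

*Step 4. We sum.* Up to a null set, an interval $[s,t]$ of length at most one is a disjoint union of dyadic intervals, with at most two of each length $2^{-n}\le t-s$. Hence
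$$[\chi Y]\le2\sum_{n\ge0}2^{n\theta}\max_I\|D_{\chi Y}(I)\|,$$
where $I$ runs over the at most $2^nL$ dyadic intervals of length $2^{-n}$ in $[0,L]$. The maximum costs a factor $(2^nL)^{1/q}$ in $L^q(\Omega)$. Choose $q_0$ with $d/q_0<\gamma/2$ and $1/q_0<\theta_0-\theta$. By (3.4), the sums over $n,M,N$ converge uniformly in $q\ge q_0$. This proves the first assertion.

For the second, dominated convergence gives $\mathbb E\|X\|_{\rm HS}^2\to0$ for each fixed $I,M,N$. By (3.1), each term of the convergent series just used tends to zero. So does the sum. ∎

**Proposition 3.3 (Construction).** *For $L>0$ and $x\in\mathbb R^d$, the limits $X_n(L,x)$ exist, $\sum_n\|X_n(L,x)\|_{L^2(\Omega)}<\infty$, and $u[W_\rho](L,x)\to u(L,x)$ in $L^2(\Omega)$. Moreover, $z\mapsto\mathbb E\,u[zW_\rho](L,x)^2$ is nondecreasing on $[0,1]$.*

*Proof.* Constants here may depend on $L$. Since $1/\theta<2$, the bound $C\sqrt q$ in Proposition 3.2 gives
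$$\sup_\rho\mathbb E\exp\big(A[\chi W_\rho]^{1/\theta}\big)<\infty\quad\text{for every }A>0.$$
Let $|z|\le2$ and $\Xi=[\chi(W_\rho-W_{\rho'})]$. Use the second bound in (2.4) if $\Xi\le\frac12$, and the first otherwise. This gives
$$\|P_{z\chi W_\rho}(L,0)-P_{z\chi W_{\rho'}}(L,0)\|\le C\,\Xi\,\exp\big(C[\chi W_\rho]^{1/\theta}+C[\chi W_{\rho'}]^{1/\theta}\big).$$
By Proposition 3.2, the right side tends to zero in $L^2(\Omega)$ as $\rho,\rho'\to0$.

The pair $(W_\rho,W_{\rho'})$ is stationary in space. So the second moment at $x$ equals its average over $B_1$, and (2.2) applies. Thus $u[zW_\rho](L,x)=\sum_nz^nu_n[W_\rho](L,x)$ is bounded and Cauchy in $L^2(\Omega)$, uniformly for $|z|\le2$. By Cauchy's formula, each $u_n[W_\rho](L,x)$ converges and has norm at most $C2^{-n}$. The convergence assertions follow.

Finally, $G_t$ and the covariance (1.1) are nonnegative. Wick's formula therefore gives $\mathbb E\,u_n[W_\rho]u_k[W_\rho]\ge0$ for all $n,k$, which proves monotonicity. ∎

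## 4. Scaling and Gaussian means

Which deterministic potentials can the noise imitate at moderate cost? After rescaling, they vary slowly in time.

For $T\ge1$, put
$$L=T^\kappa,\qquad g=L^{(a-1)/2},\qquad b=T/L.$$
Then $b^{4-\alpha-a}=g^2$. By (1.1), the field $b^2W_\rho(b\,\cdot,b\,\cdot)$ has the law of $gW_{(\rho_0/b,\rho_1/b^2)}$. Since $u[V](bt,bx)=u[b^2V(b\,\cdot,b\,\cdot)](t,x)$, Proposition 3.3 gives
$$\mathbb E u^2(T,x)=m(L):=\lim_{\rho\to0}\mathbb E\,u[gW_\rho](L,0)^2. \tag{4.1}$$
Our task is to show that $L^{-1}\log m(L)\to C_2$.

Apply Proposition 3.2 with $(d+1)/q<(1-a)/4$, together with Markov's inequality. For all large $L$ and all $\rho$,
$$\mathbb P\big([\chi\,gW_\rho]\le\sqrt g\,\big)\ge\tfrac34. \tag{4.2}$$

Let $\nu_L=g^2\nu$, and let $\mathcal K_r$ be the set of real functions
$$h_t(x)=\int e^{i(\tau t+\xi\cdot x)}\varphi\,d\nu_L,\qquad \varphi\in L^1(\nu_L),\quad\|\varphi\|_{L^2(\nu_L)}\le r.$$
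They are bounded and uniformly continuous. Suppose $Z$ is in the first chaos of $gW_\rho$, with $\mathbb EZ^2\le r^2$. Then $\mathbb E[Z\,gW_\rho]$ has this form with $\varphi=\sigma_\rho\varphi_0$, where $\|\varphi_0\|_{L^2(\sigma_\rho\nu_L)}\le r$. Since $\sigma_\rho\le1$ and $\sigma_\rho\nu_L$ is finite, this function lies in $\mathcal K_r$.

For real $F\in C_c^\infty((0,L)\times\mathbb R^d)$, write $\mathcal FF=\iint e^{-i(\tau t+\xi\cdot x)}F\,dt\,dx$, and put
$$\|F\|_L=\|\mathcal FF\|_{L^2(\nu_L)},\qquad H^F_t=g^2\int|t-s|^{-a}\,\Gamma*F_s\,ds.$$
The function $H^F$ corresponds to $\varphi=\mathcal FF$. So $H^F\in\mathcal K_{\|F\|_L}$ and $\iint H^FF'=\langle F,F'\rangle_L$. Since $g^2|t|^{-a}=L^{-1}|t/L|^{-a}$, the choice $F(t,x)=\Psi(t/L,x)$ with $\Psi\in\mathcal C_{\rm pos}$ gives
$$H^F_t=h_{\Psi,t/L},\qquad\|F\|_L^2=Lv_\Psi,\qquad\int_0^L\lambda(H_t^F)\,dt=LI_\Psi. \tag{4.3}$$
Here $\lambda(h_{\Psi,s})^2=\mathcal R_\Psi(s)$, because $h_{\Psi,s}$ is bounded and nonnegative.

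**Lemma 4.1 (Size and variation of the means).** *For $h\in\mathcal K_r$ and $s\in\mathbb R$,*
$$\int_0^L\|h_t\|_*^2\,dt\le Cr^2,\qquad\int_{\mathbb R}\|h_{t+s}-h_t\|_*^2\,dt\le Cg^2|s|^{1-a}r^2.$$

*Proof.* We treat space by Cauchy–Schwarz and time by Plancherel's theorem.

*Step 1. We bound the multiplier norm.* Write $h_t(x)=\int e^{i\xi\cdot x}\varphi_t(\xi)\mu(d\xi)$, where
$$\varphi_t(\xi)=g^2c_a\int e^{i\tau t}\varphi(\tau,\xi)|\tau|^{a-1}d\tau.$$
For $f_1\in H^1$ and $f_2\in L^2$,
$$\Big|\int e^{i\xi\cdot x}f_1f_2\,dx\Big|^2\le C\|f_1\|_{H^1}^2\int\langle\xi+\eta\rangle^{-2}|\hat f_2(\eta)|^2d\eta.$$
Integrate against $\mu$ and use Lemma 3.1 with $\beta=2$. It follows that
$$\Big|\int h_tf_1f_2\Big|\le C\|\varphi_t\|_{L^2(\mu)}\|f_1\|_{H^1}\|f_2\|_2.$$
Thus $\|h_t\|_*\le C\|\varphi_t\|_{L^2(\mu)}$, and the same holds for differences.

*Step 2. We integrate in time.* Put $n(\xi)=g^2c_a\int|\varphi|^2|\tau|^{a-1}d\tau$, so that $\int n\,d\mu\le r^2$. By Cauchy–Schwarz, the frequencies $|\tau|\le1/L$ contribute at most $Cg^2L^{-a}n=Cn/L$ to $|\varphi_t|^2$. By Plancherel, the other frequencies contribute at most $Cg^2L^{1-a}n=Cn$ to $\int|\varphi_t|^2dt$. Plancherel and the bound $|e^{i\tau s}-1|^2\le4|\tau s|^{1-a}$ also give
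$$\int|\varphi_{t+s}-\varphi_t|^2dt\le Cg^2|s|^{1-a}n.$$
Integrate these estimates against $\mu$. ∎

**Lemma 4.2 (The constant is positive and finite).** *For $\Psi\in\mathcal C_{\rm pos}$, we have $\lambda(\inf_{0\le s\le1}h_{\Psi,s})>0$. Moreover, $0<C_2<\infty$.*

*Proof.* The two dilations below are those of [6]. Put $\bar\Psi=\int_0^1\Psi_s\,ds$, so that $h_{\Psi,s}\ge\Gamma*\bar\Psi$. Let $f=\chi_0/\|\chi_0\|_2$ and $f_\ell(x)=\ell^{d/2}f(\ell x)$. For small $\ell$,
$$\int(\Gamma*\bar\Psi)f_\ell^2\ge f(0)^2\,\ell^d\,\Gamma(B_{1/(2\ell)})\int\bar\Psi=c_1\ell^\alpha.$$
Here $c_1>0$, since $\Gamma$ is homogeneous and nonzero. This exceeds $\|\nabla f_\ell\|_2^2=C\ell^2$ for small $\ell$. The first assertion follows, and so $I_\Psi>0$.

Next put $\Psi^\ell(s,x)=\ell^{d+2-\alpha}\Psi(s,\ell x)$. Homogeneity gives $h_{\Psi^\ell,s}(x)=\ell^2h_{\Psi,s}(\ell x)$, and hence
$$I_{\Psi^\ell}=\ell I_\Psi,\qquad v_{\Psi^\ell}=\ell^{4-\alpha}v_\Psi. \tag{4.4}$$
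Taking $\ell$ small gives $C_2>0$. Finally, (2.5) and Lemma 4.1 with $L=1$ give $I_\Psi\le1+C\sqrt{v_\Psi}$. Thus $C_2<\infty$. ∎

## 5. The point lower bound

A Gaussian shift adds a favorable potential to the noise. Could the remaining noise destroy the resulting growth? Interpolation shows that it cannot do so at all amplitudes near one simultaneously.

Fix $\Psi\in\mathcal C_{\rm pos}$, and a nonnegative $\phi\in C_c^\infty(B_1)$ with integral one. Put
$$h^L_t=h_{\Psi,t/L},\qquad O_L(V)=\int\phi(x)\,u[V](L,x)\,dx.$$
Since $G_t\ge0$ and $h^L\ge0$, we have $O_L(h^L)\ge1$.

**Lemma 5.1 (Growth without noise).** $\liminf_{L\to\infty}L^{-1}\log O_L(h^L)\ge I_\Psi$.

*Proof.* We compare with a potential that is piecewise constant in time.

*Step 1. We lower the potential.* For $1\le j\le n$, put
$$V_j(x)=\chi_0(x/R)\inf_{(j-1)/n\le s\le j/n}h_{\Psi,s}(x),\qquad\lambda_j=\lambda(V_j).$$
These functions are continuous, nonnegative and compactly supported. By Lemma 4.2, all $\lambda_j$ are positive for large $R$. The map $s\mapsto h_{\Psi,s}$ is continuous in the supremum norm, and $\lambda^2$ is Lipschitz in that norm. Therefore, $\bar\lambda=n^{-1}\sum_j\lambda_j$ tends to $I_\Psi$ as $R\to\infty$ and then $n\to\infty$. Fix $n$ and a large $R$.

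*Step 2. We compute the growth.* By (E), $\lambda_j^2$ is an isolated simple eigenvalue at the top of the spectrum of $\Delta+V_j$. Let $\psi_j>0$ be its normalized eigenfunction. On the orthogonal complement of $\psi_j$, the spectral theorem bounds the propagator on $H^1\times L^2$ by $C_j(1+t)e^{\lambda_j't}$, with $\lambda_j'<\lambda_j$. So, in operator norm on $H^1\times L^2$,
$$\lim_{t\to\infty}e^{-\lambda_jt}P_{V_j}(t,0)=Q_j,\qquad Q_j(f_1,f_2)=\tfrac12\langle f_1+f_2/\lambda_j,\psi_j\rangle\,(\psi_j,\lambda_j\psi_j).$$
Let $y$ solve the wave equation with data $(0,\phi)$ and with potential $V_j$ on $[(j-1)L/n,\,jL/n]$. Multiplying the $n$ limits gives
$$\lim_{L\to\infty}e^{-\bar\lambda L}\langle y(L),\phi\rangle=\frac{\langle\phi,\psi_1\rangle\langle\psi_n,\phi\rangle}{2\lambda_1}\prod_{j=1}^{n-1}\frac{1+\lambda_j/\lambda_{j+1}}2\,\langle\psi_j,\psi_{j+1}\rangle>0.$$

*Step 3. We compare the Picard series.* The series for $y$ starts from $G_t*\phi$, which takes values in $[0,L\|\phi\|_\infty]$. Its potential lies between $0$ and $h^L$. Since $G_t\ge0$, a termwise comparison gives $y\le L\|\phi\|_\infty\,u[h^L]$. So the lower limit in the lemma is at least $\bar\lambda$, and Step 1 completes the proof. ∎

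**Lemma 5.2 (Interpolation).** *Let $f$ be entire, $0<\epsilon\le\frac12$, $n\ge1$ and $R\ge2$. Put $z_j=1-\epsilon j/n$ for $0\le j\le n$. Then*
$$|f(0)|\le(2e/\epsilon)^n\max_j|f(z_j)|+(R-1)^{-n}\max_{|z|=R}|f(z)|.$$

*Proof.* The residue theorem gives
$$f(0)=\sum_jf(z_j)\prod_{k\ne j}\frac{z_k}{z_k-z_j}+\frac1{2\pi i}\oint_{|z|=R}\frac{f(z)}z\prod_k\frac{z_k}{z_k-z}\,dz.$$
The product in the $j$th term has modulus at most $(n/\epsilon)^n/(j!\,(n-j)!)$. These numbers sum to $(2n/\epsilon)^n/n!\le(2e/\epsilon)^n$. In the integral, each factor of the product has modulus at most $1/(R-1)$. ∎

**Proposition 5.3 (Lower bound for each control).** $\liminf_{L\to\infty}L^{-1}\log m(L)\ge2I_\Psi-v_\Psi/2$.

*Proof.* Fix $0<\epsilon\le\frac12$ and a large $L$. Put
$$Y=gW_\rho,\qquad Z=\iint\Psi(t/L,x)\,Y(t,x)\,dt\,dx,\qquad h=\mathbb E[ZY].$$
By (4.3), $\mathbb EZ^2\le Lv_\Psi$, so $h\in\mathcal K_{\sqrt{Lv_\Psi}}$. Since $\sigma_\rho\to1$, we have $h\to h^L$ uniformly as $\rho\to0$. Take $\rho$ small enough that $O_L(h)\ge\frac12O_L(h^L)$. By (4.2) and Chebyshev's inequality, the event
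$$\Omega_L=\big\{[\chi Y]\le\sqrt g,\ Z\le L^{3/4}\big\}$$
has probability at least $\frac12$.

*Step 1. We interpolate.* The function $f(z)=O_L(h+zY)$ is entire. Lemma 4.1 gives $\int_0^L\|h_t\|_*dt\le C_\Psi L$. So, on $\Omega_L$, (2.2) and (2.4) give
$$|f(z)|\le e^{C_\Psi L}\quad\text{for }|z|\le R:=g^{-1/2}=L^{(1-a)/4}.$$
Apply Lemma 5.2 with $n=\lceil L/\sqrt{\log L}\,\rceil$. Since $n\log(R-1)/L\to\infty$, the last term in that lemma is at most $\frac14$ for large $L$. Therefore,
$$\max_j|f(z_j)|\ge\tfrac14(2e/\epsilon)^{-n}\,O_L(h^L)\quad\text{on }\Omega_L. \tag{5.1}$$

*Step 2. We shift.* Let $1-\epsilon\le z\le1$. The monotonicity in Proposition 3.3, Jensen's inequality and stationarity give
$$\mathbb E\,u[Y](L,0)^2\ge\mathbb E\,u[zY](L,0)^2\ge\mathbb E\,O_L(zY)^2.$$
Apply (C) with $Z/z$ in place of $Z$. The shift turns $zY$ into $zY+h$, so
$$\mathbb E\,O_L(zY)^2=\mathbb E\Big[f(z)^2e^{-Z/z-\mathbb EZ^2/(2z^2)}\Big]\ge\exp\Big(-2L^{3/4}-\frac{Lv_\Psi}{2(1-\epsilon)^2}\Big)\,\mathbb E\big[f(z)^2;\Omega_L\big].$$
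Sum over $z=z_0,\dots,z_n$, use (5.1), and let $\rho\to0$. We obtain
$$m(L)\ge\frac{(2e/\epsilon)^{-2n}}{32(n+1)}\exp\Big(-2L^{3/4}-\frac{Lv_\Psi}{2(1-\epsilon)^2}\Big)\,O_L(h^L)^2.$$
Since $n=o(L)$, Lemma 5.1 gives the lower limit $2I_\Psi-v_\Psi/(2(1-\epsilon)^2)$. Let $\epsilon\to0$. ∎

## 6. The point upper bound

Can any other fluctuation of the noise do better? We first show that signed means do no better than nonnegative controls. We then show that the typical part of the noise does not raise the rate.

**Lemma 6.1 (Projection onto nonnegative controls).** *For $h\in\mathcal K_r$,*
$$2\int_0^L\lambda(\chi h_t)\,dt\le LC_2+\frac{r^2}2.$$

*Proof.* We replace $h$ by a larger nonnegative mean whose cost is no greater.

*Step 1. We project.* Let $\mathcal H$ be the Hilbert completion of the real tests $C_c^\infty((0,L)\times\mathbb R^d)$ in $\|\cdot\|_L$, modulo null vectors. We have
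$$\Big|\iint hF\Big|=\Big|\int\varphi\,\overline{\mathcal FF}\,d\nu_L\Big|\le r\|F\|_L.$$
So there is $\Phi\in\mathcal H$ with $\|\Phi\|_L\le r$ and $\iint hF=\langle\Phi,F\rangle_L$ for all tests $F$.

The closure $\mathcal P$ of the nonzero nonnegative tests is a closed convex cone. Let $\Phi^+$ be its nearest point to $\Phi$. Then $\langle\Phi-\Phi^+,F-\Phi^+\rangle_L\le0$ for all $F\in\mathcal P$. The choices $F=0$ and $F=2\Phi^+$ show that $\Phi-\Phi^+$ is orthogonal to $\Phi^+$. Hence
$$\|\Phi^+\|_L\le r,\qquad\langle\Phi^+,F\rangle_L\ge\langle\Phi,F\rangle_L\quad\text{for }F\in\mathcal P. \tag{6.1}$$

*Step 2. We approximate.* Choose nonzero nonnegative tests $F_n\to\Phi^+$. For each $R$, we have $\|V\|_{L^2(B_R)}\le C_R\|V\|_*$. So Lemma 4.1 shows that $H^{F_n}$ converges in every $L^2((0,L)\times B_R)$ to a function $h^+\ge0$. For a nonnegative test $F$, (6.1) gives
$$\iint h^+F=\langle\Phi^+,F\rangle_L\ge\iint hF.$$
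Thus $h^+\ge\max(h,0)\ge\chi h$ a.e.

Along a subsequence, $H_t^{F_n}\to h_t^+$ in $L^2_{\rm loc}$ for a.e. $t$. Testing against each $f\in C_c^\infty$ gives $\lambda(\chi h_t)\le\liminf_n\lambda(H_t^{F_n})$ for a.e. $t$. By (4.3) and the definition of $C_2$,
$$2\int_0^L\lambda(H_t^{F_n})\,dt\le LC_2+\tfrac12\|F_n\|_L^2.$$
Fatou's lemma and (6.1) complete the proof. ∎

**Proposition 6.2 (Growth under a mean and a small residual).** *Let $0<\epsilon<1$, and let $L$ be sufficiently large in terms of $\epsilon$. For all $r\ge0$, all $h\in\mathcal K_r$ and all continuous $V$ with $[\chi V]\le\sqrt g$,*
$$\log\|P_{\chi(h+V)}(L,0)\|\le\int_0^L\lambda(\chi h_t)\,dt+C\epsilon\,(L+r^2).$$

*Proof.* Divide $[0,L]$ into equal intervals $J$ with $\epsilon^{-2}\le|J|\le2\epsilon^{-2}$. Put $K_t=1+\|h_t\|_*$ and $y_J=\int_JK_t\,dt$. By Lemma 4.1 and Cauchy–Schwarz,
$$\sum_Jy_J\le\int_0^LK_t^2\,dt\le C(L+r^2),\qquad\sum_Jy_J^2\le C\epsilon^{-2}(L+r^2). \tag{6.2}$$

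*Step 1. We treat the mean alone.* Apply Lemma 2.2 to $\chi h$, use $\log(4K/\epsilon)\le4K/\epsilon$, and average over $s\in J$. This gives
$$\log\|P_{\chi h}(J)\|\le b_J:=\int_J\lambda(\chi h_t)\,dt+5\epsilon y_J+2\epsilon\int_J\!\int_J\|h_t-h_s\|_*\,dt\,ds.$$
By Lemma 4.1, the double integrals sum to at most
$$\int_{|s|\le2\epsilon^{-2}}\int_0^L\|h_{t+s}-h_t\|_*\,dt\,ds\le C_\epsilon\,g\sqrt L\,r\le C_\epsilon\,g\,(L+r^2).$$

*Step 2. We add the residual.* Put $\ell=\log(1/\sqrt g)$, which tends to infinity with $L$. The second bound in (2.4) gives
$$\|P_{\chi(h+V)}(J)\|\le e^{b_J}+4e^{Cy_J-\ell}.$$
Since $b_J\ge0$ and $Cy_J-\ell\le C^2y_J^2/\ell$, we obtain
$$\log\|P_{\chi(h+V)}(J)\|\le\log5+b_J+C^2y_J^2/\ell.$$
There are at most $\epsilon^2L$ intervals. Summing and using (6.2) gives
$$\log\|P_{\chi(h+V)}(L,0)\|\le\int_0^L\lambda(\chi h_t)\,dt+\big(C\epsilon+C_\epsilon g+C_\epsilon/\ell\big)(L+r^2).$$
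For large $L$, the last two coefficients are at most $\epsilon$. ∎

**Proposition 6.3 (Upper bound).** $\limsup_{L\to\infty}L^{-1}\log m(L)\le C_2$.

*Proof.* Fix $0<\delta<1$. For $h\in\mathcal K_r$, (2.5) and Lemma 4.1 give
$$2\int_0^L\lambda(\chi h_t)\,dt\le2L+C\sqrt L\,r\le CL+\frac{r^2}4.$$
Average this bound, with weight $\delta$, and Lemma 6.1, with weight $1-\delta$. Then apply Proposition 6.2 with $\epsilon$ a small multiple of $\delta$. For large $L$, all $h\in\mathcal K_r$ and all $V$ with $[\chi V]\le\sqrt g$, we obtain
$$\log\|P_{\chi(h+V)}(L,0)\|^2\le L(C_2+C\delta)+\Big(1-\frac\delta4\Big)\frac{r^2}2. \tag{6.3}$$

Regard $Y=gW_\rho$ as a Gaussian element of $C([0,L]\times\operatorname{supp}\chi)$. The set $\mathcal A=\{V:[\chi V]\le\sqrt g\}$ is closed, and it has probability at least $\frac12$ by (4.2). Each element of $\mathcal U_r$ is the restriction of an element of $\mathcal K_r$. By (D), $\log\|P_{\chi Y}(L,0)\|^2$ therefore exceeds the right side of (6.3) with probability at most $e^{-r^2/2}$, for every $r\ge0$. Integrating this tail gives
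$$\mathbb E\|P_{\chi Y}(L,0)\|^2\le\frac4\delta\,e^{L(C_2+C\delta)},$$
uniformly in $\rho$. By stationarity and (2.2),
$$m(L)\le C\delta^{-1}(L+2)^d\,e^{L(C_2+C\delta)}.$$
Let $L\to\infty$ and then $\delta\to0$. ∎

## 7. The constant and its consequences

The two bounds now concern the same quantity and the same class of controls.

*Proof of Theorem 1.2.* Take the supremum over $\Psi$ in Proposition 5.3 and combine it with Proposition 6.3. This gives $L^{-1}\log m(L)\to C_2$. By (4.1), with $L=T^\kappa$, this is the asserted limit for every $x$. Lemma 4.2 gives $0<C_2<\infty$. ∎

**Remark 7.1 (Some higher moments).** Let $p$ be an even integer with $H^{1/2}(\mathbb R^d)\subset L^p(\mathbb R^d)$. This covers every even $p$ when $d=1$, and $p=4$ when $d=2$. Then (2.2) holds with $L^p(B_1)$ on the left, and Proposition 3.3 holds in $L^p(\Omega)$. Wick's formula and Jensen's inequality apply to $p$th powers as they do to squares. Sections 4–6 therefore apply with $pI_\Psi$ in place of $2I_\Psi$. Taking $\ell=(p/2)^{1/(3-\alpha)}$ in (4.4) identifies the supremum, and we obtain
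$$\lim_{T\to\infty}T^{-\kappa}\log\mathbb E u^p(T,x)=\Big(\frac p2\Big)^{\frac{4-\alpha}{3-\alpha}}C_2.$$
These are cases of [6, Conjecture 1.9.1]. The other cases are not settled here.

**Remark 7.2 (Scope).** We have reproved the main theorem of [6] in full. We have not revisited the other results of that book, such as the mild equation, the finite-time upper bound, or the explicit estimates for $C_2$.
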